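# Single-Sample Prophet Secretary via Bi-criteria Stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the prophet secretary problem, independent values from different distributions arrive in random order, and we may accept one of them. We study the case where the only prior information is one sample from each distribution. The best known competitive ratio has been $0.635$ since the work of Correa, Cristi, Epstein, and Soto on the two-sided game of Googol (SODA 2020).

We give a $2/3$-competitive algorithm that only compares numbers. We also prove that no comparison-based algorithm is $0.673$-competitive, even for identical distributions. The optimal comparison-based ratio is therefore $0.67$ when rounded to two decimals, both for single-sample prophet secretary and for the two-sided game of Googol. The algorithm resembles the bi-criteria rules that Bai, Huang, Lee, and Li designed for predicted priors.

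## 1 Introduction

A seller who meets buyers one at a time must answer each offer before hearing the next. The *prophet inequality* measures the cost of this constraint. If the values are independent and their distributions are known, the seller can collect half of the expected maximum, and no more in general [14]. This fraction is the *competitive ratio*. If the values arrive in uniformly random order, we have the *prophet secretary* problem [11], whose optimal ratio lies between $0.688$ and $0.724$ [4, 12].

A seller usually has past observations rather than distributions, which motivates the sample-based model [1]. For a fixed arrival order, one sample per distribution already gives the optimal ratio $1/2$ [18].

For random order, the power of one sample is much less clear. Correa, Cristi, Epstein, and Soto [5] obtained $0.635$, slightly above $1-1/e\approx0.632$. To our knowledge, this bound has not been improved. The same authors later reached $0.671$ for a large number of identically distributed values [6], but that analysis needs all samples and values to be exchangeable.

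### 1.1 Prophet Secretary with a Single Sample

There are $n$ unknown distributions on $[0,\infty)$. The algorithm first receives one sample from each. Then one fresh value from each arrives, in random order, labeled by its distribution. The goal is to maximize the expected accepted value.

The *two-sided game of Googol* [5] is a distribution-free version. An adversary writes two numbers on each of $n$ cards, and a fair coin decides which side of each card is the sample. Any guarantee for the game carries over to the single-sample problem.

An algorithm is *comparison-based* if it uses the numbers only through their relative order. The algorithms in [5, 6, 18] are all of this kind.

### 1.2 Overview of Results

Our algorithm looks for a value that meets two criteria:

1. It beats the smaller number of every sample–value pair revealed so far. *(record criterion)*
2. Its rank among the numbers seen so far meets a time-dependent threshold. *(rank criterion)*

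**Theorem 1 (Algorithm).** *There is a comparison-based algorithm for the two-sided game of Googol such that, for every $n$, every instance, and every $v\ge0$, the accepted value $\mathrm{ALG}$ and the maximum value $\mathrm{OPT}$ satisfy*
$$\Pr[\mathrm{ALG}\ge v]\ \ge\ \tfrac23\,\Pr[\mathrm{OPT}\ge v].$$
*In particular, it is $2/3$-competitive for single-sample prophet secretary.*

We prove Theorem 1 in Section 5.

**Theorem 2 (Hardness).** *For all sufficiently large $n$, no comparison-based algorithm for single-sample prophet secretary is $0.673$-competitive, even if the $n$ distributions are identical.*

We prove Theorem 2 in Section 6.

Together, the theorems place the optimal comparison-based ratio of both problems in $[2/3,\,0.673]$. We do not determine its exact value. For algorithms that may use the magnitudes of the numbers, Theorem 1 and the upper bound in [7] leave the interval $[2/3,\ \ln2]$.

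### 1.3 Overview of Techniques

**Samples as a Predicted Prior.** Bai, Huang, Lee, and Li [2] study i.i.d. values with a predicted prior that may be wrong. They pair a quantile threshold with a prior-free record test, which limits the damage when the threshold is too low. Our algorithm has a similar form, with empirical ranks in place of the predicted quantiles. These ranks mislead when a card has two large sides, because such a card guarantees a large value but contributes only one sample. Our record criterion discards everything below such a card once it is revealed.

**Top-down Insertion.** Whether a number meets our criteria depends only on larger numbers, in the spirit of the minor-oblivious algorithms of [2]. We can therefore build an instance by inserting numbers in decreasing order. Until some card appears twice, each insertion lowers the acceptance probability of *every* larger number by the *same* explicit amount (Section 4).

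**Certifying the Floor.** The first number that completes a card is a floor under the optimum, and the algorithm must sometimes accept it. Accepting the smaller side of any other card is useless. We accept a smaller side only when the history proves that it is the floor. As a result, our bounds depend on the adversary's pairing through a single integer. The proof then reduces to eleven inequalities between rational numbers.

### 1.4 Related Work

**The Two-sided Game of Googol.** Expressing the optimum through the first completed card goes back to [5, 18]. Comparing a value with its own sample also appears in [5]. For the probability of accepting the maximum, the bound $0.4529$ of [5] was raised to $0.5009$ by Nuti and Vondrák [17], whose algorithm already combines a record test with sample ranks. Li [15] recently closed the gap for that objective. The game has also been used for matroids and combinatorial allocation [3, 19].

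**Identical Distributions.** With $n$ samples from a common distribution, Correa, Dütting, Fischer, and Schewior [7] gave a ratio of $1-1/e$ and an upper bound of $\ln2$. The ratio was improved in [8], and then to about $0.671$ for large $n$ in [6]. The algorithm of [6] accepts rank $r$ after a time $t_r$, following Mucci [16]. Our rule for a value that exceeds its own sample has this form. The matching upper bound in [6] is for adversarial numbers, whereas Theorem 2 holds for i.i.d. ones.

**More Prior Information.** With known distributions, time-dependent quantile thresholds give $0.669$ for prophet secretary [9]. Cristi and Ziliotto [10] showed that $O(\varepsilon^{-5})$ samples per distribution come within $\varepsilon$ of the optimal full-information ratio.

## 2 Preliminaries

We write $x_+=\max\{x,0\}$. Empty sums are $0$ and empty products are $1$. We ignore events of probability zero.

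### 2.1 The Game

Each of $n$ cards carries two nonnegative numbers, its *high side* and its *low side*. Independent fair coins select one side of each card as its *sample*, and all samples are shown at the start. The other side is the card's *value*.

The cards are then flipped in uniformly random order. After each flip, the algorithm either accepts the revealed value and stops, or rejects it for good. We set $\mathrm{ALG}=0$ if it accepts nothing.

In single-sample prophet secretary, condition on the $n$ unordered sample–value pairs. The orientations of the pairs are then independent and uniform, so we obtain an instance of the game.

### 2.2 Simplifying Assumptions

**Distinct Numbers.** We break ties with independent uniform tags. After conditioning on the tags, we may treat all $2n$ numbers as distinct.

**Continuous Time.** The algorithm draws $n$ independent uniform times from $[1/2,1]$ and assigns them to the flips in increasing order. The flip times of the cards are then independent and uniform.

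If a card is flipped at time $t$, we give its value the *timestamp* $t$ and its sample the timestamp $t-1/2$. Write $\tau(x)$ for the timestamp of a number $x$. Then:

- each $\tau(x)$ is uniform on $[0,1]$, and timestamps on different cards are independent;
- a number $x$ has been seen by time $t\ge1/2$ if and only if $\tau(x)\le t$.

About the timestamp of a sample, the algorithm only uses that it is below $1/2$. Throughout, $s=1-t$ denotes the remaining time.

### 2.3 The Floor

The *floor* $z$ is the largest low side. Its card is the *floor card*, and we denote the high side of this card by $a_*$.

The numbers above $z$ are the *top* numbers, written $a_1>\dots>a_{k+1}$. They are all high sides, so their timestamps are independent. One of them is $a_*$, and we call the other $k\ge0$ *free*. Numbers below $z$ are *small*.

We have $\Pr[\mathrm{OPT}\ge a_j]=1-2^{-j}$. Thus Theorem 1 follows from
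$$\Pr[\mathrm{ALG}\ge a_j]\ge\tfrac23\,(1-2^{-j})\qquad\text{for }1\le j\le k+1, \tag{1}$$
$$\Pr[\mathrm{ALG}\ge z]\ge\tfrac23 . \tag{2}$$
Indeed, (1) covers every $v>z$, and (2) covers every $v\le z$.

## 3 The Bi-criteria Algorithm

The parameters are
$$(d_1,\dots,d_6)=(0.5,\ 0.17,\ 0.1,\ 0.06,\ 0.04,\ 0.03),$$
$$(w_0,\dots,w_4)=(0.25,\ 0.27,\ 0.14,\ 0.07,\ 0.02),$$
with all later $d_r$ and $w_m$ equal to $0$. Note that $w_m\le d_m$ for $m\ge1$. Put $t_r=1-d_r$ and $T_m=t_1\cdots t_m$, so that
$$(T_0,\dots,T_6)=(1,\ 0.5,\ 0.415,\ 0.3735,\ 0.35109,\ 0.3370464,\ 0.326935008).$$

**Definition 1.** A set of numbers is *early* if, for every $r$, its $r$-th largest element has timestamp at most $t_r$.

**Definition 2.** A top number $a$ is *due* if $\tau(a)>t_r$, where $r$ is the rank of $a$ among the top numbers with timestamp at most $\tau(a)$. Rank $1$ is the largest.

> **Bi-criteria Algorithm**
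>
> Suppose a card with sample $y$ is flipped at time $t$ and reveals $x$. Let $A$ be the set of seen numbers on other cards that exceed $x$, and let $m=|A|$. The value $x$ *passes* if both criteria hold:
>
> 1. It exceeds the low side of every card flipped earlier.
> 2. Either
>    - (a) $x>y$ and $t>t_{m+1}$; or
>    - (b) $x<y$, $t>1-w_m$, and $A$ is early and lies entirely on flipped cards.
>
> Accept the first value that passes, with one exception. If it arrives before time $0.53$ and its sample exceeds every seen number on the other cards, then *defer*: reject it, and accept the next value that meets criterion 1.

**Proposition 3.**

1. *A top number passes if and only if it is due.*
2. *No low side other than $z$ passes.*
3. *No small number passes after the floor card is flipped.*
4. *The algorithm defers if and only if $\tau(a_*)\in(0.5,0.53)$ and every free number has a later timestamp. It then accepts the first free number, if there is one.*

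*Proof.* A top number is a high side and always meets criterion 1. Every larger number is also a top number. This gives the first claim.

Suppose a low side $x<z$ meets 2(b). The sample of the floor card belongs to $A$, so that card has been flipped. Then $x$ fails criterion 1. This proves the second claim, and the third follows directly from criterion 1.

A value that passes before time $0.53$ must use 2(a) with $m=0$. If it is deferred, its low side exceeds the sample of every other card. So this low side is $z$, the value is $a_*$, and no free number has been seen.

Conversely, suppose the timestamps are as in the fourth claim. Then $z$ is a sample. All values before $a_*$ are small and have $m\ge1$, so they do not pass. Hence $a_*$ is the first to pass, and it is deferred. From then on, exactly the free numbers meet criterion 1. ∎

### 3.1 Examples

**Example 1 (No dominant card).** If all low sides are far down the ranking, the algorithm essentially follows 2(a). This is a rank-threshold rule as in [6, 16].

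**Example 2 (A sure value).** Suppose both sides of one card are close to $1$ and all other numbers are close to $0$. Rule 2(a) accepts this card with probability at most $1/2$. Rule 2(b) supplies the missing probability.

**Example 3 (A sure value and a jackpot).** Now add a card with one huge side. If we accepted the sure card whenever it came first, we would lose half of the jackpot's contribution. For this reason 2(b) opens late, and the algorithm defers at the very beginning.

## 4 Top-down Insertion

For $N\le k+1$, let $B_N$ be the due number with the smallest timestamp among $a_1,\dots,a_N$. Set $B_N=0$ if none is due. We will compare the algorithm with the baseline $B:=B_{k+1}$.

The first lemma resembles the rejection criterion of [2], with all ranks in place of the prefix maximum.

**Lemma 4.** *Let $A$ be the set of numbers among $a_1,\dots,a_N$ with timestamp at most $t$. Then $A$ contains no due number if and only if $A$ is early.*

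*Proof.* Suppose the $r$-th largest element of $A$ has timestamp above $t_r$. Its rank on arrival was at most $r$, so it is due.

Conversely, suppose $a\in A$ has rank $r$ on arrival and $\tau(a)>t_r$. The $r$ largest elements of $A$ are all at least $a$, and at most $r-1$ of them precede $a$ in time. So one of them has timestamp at least $\tau(a)>t_r$. Its rank in $A$ is at most $r$, so $A$ is not early. ∎

Define
$$e_N=\sum_{m=0}^{N-1}\binom{N-1}{m}\,T_m\,\frac{d_{m+1}^{\,N-m+1}}{(N-m)(N-m+1)} .$$

**Lemma 5 (Insertion).** *For $1\le j\le k+1$,*
$$\Pr[B\ge a_j]=1-T_j-j\,(e_j+\dots+e_k).$$

*Proof.* Lemma 4 with $t=1$ gives $\Pr[B_j\ge a_j]=1-T_j$. Since $B_{N+1}\in\{B_N,a_{N+1}\}$, it suffices to show that
$$\Pr[B_N=a_h,\ B_{N+1}=a_{N+1}]=e_N\qquad\text{for every }h\le N .$$

Condition on $\tau(a_{N+1})=t=1-s$. Let $A$ be the set of larger numbers seen by time $t$, and put $m=|A|$ and $p=N-m$. The event requires that $s<d_{m+1}$, that $a_h\notin A$, and that $A$ is early.

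There are $\binom{N-1}{m}$ choices of $A$. Each is early with probability $T_m$, and is then seen by time $t$ because $t>t_{m+1}$.

The next of $a_1,\dots,a_N$ to arrive has rank at most $m+1$, so it is due. Hence the other $p$ numbers must arrive after $t$, with $a_h$ first. This has probability $s^p/p$. Integrating over $s\in(0,d_{m+1})$ and summing over $m$ gives $e_N$. ∎

## 5 Analysis of the Algorithm: Proof of Theorem 1

By Proposition 3, the algorithm can depart from the baseline in only three ways: it accepts a small number, it accepts the floor, or it defers. We treat these in turn and then verify (1) and (2).

In this section, $m$ counts the free numbers seen by time $t$, and $p=k-m$ counts the unseen ones.

### 5.1 Small Numbers

Define
$$G(m,p)=(T_m+2T_{m+1})\sum_{r\ge m+2}\frac{d_r^{\,p+2}}{(p+2)\,t_r},$$
$$\Lambda_k=\sum_{m=0}^{k}\binom km G(m,k-m),\qquad \lambda_k=\frac1k\sum_{m=0}^{k-1}\binom km G(m,k-m)\quad(k\ge1).$$

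**Lemma 6.** *Let $E$ be the event that a small number passes at a time when no due number has yet arrived. Then*
$$\Pr[E]\le\Lambda_k,\qquad \Pr[E,\ B=a_*]\le\Lambda_k/2,\qquad \Pr[E,\ B=a]\le\lambda_k\ \text{ for every free }a.$$

*Proof.* Fix the timestamps of the top numbers. Call a time $t>1/2$ *exposed* if the floor card is still unflipped and no due number has arrived. By Proposition 3, $E$ requires a small high side to pass at an exposed time.

At an exposed time, exactly $m+1$ seen numbers are at least $z$: the $m$ free numbers and the sample of the floor card.

Consider the small high side that has exactly $q$ small high sides above it. Suppose it arrives at time $t$, and $b$ of those $q$ numbers have been seen. It can pass only if $t>t_{m+b+2}$. The timestamps of high sides are independent, and
$$\sum_{q\ge b}\binom qb t^b(1-t)^{q-b}=\frac1t .$$
So the expected number of small numbers passing at an exposed time $t$ has density at most
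$$\frac1t\sum_{r\ge m+2}\mathbf 1[t>t_r]\ \le\ \nu_m(s):=\sum_{r\ge m+2}\frac{\mathbf 1[s<d_r]}{t_r}.$$
In particular, only times $t>t_{m+2}$ matter.

Now average over the top timestamps. Fix the set of $m$ seen free numbers. The other free numbers are unseen with probability $s^p$. The floor card is unflipped in two cases, each of probability $s$.

- *Case $\tau(a_*)>t$.* By Lemma 4, the $m$ numbers must form an early set. This has probability $T_m$.
- *Case $t-1/2<\tau(a_*)<1/2$.* The $m$ numbers must form an early set together with $a_*$. If $a_*$ has rank $r$ in this set, the probability is $T_{m+1}/t_r\le2T_{m+1}$.

Therefore
$$\Pr[E]\le\sum_{m=0}^k\binom km(T_m+2T_{m+1})\int_0^{1/2}s^{p+1}\nu_m(s)\,ds=\Lambda_k .$$

If $B=a_*$, only the first case can occur. Since $T_m\le2T_{m+1}$, this case accounts for at most half of each summand.

Finally, let $a$ be free. The first top number after an exposed time $t>t_{m+2}$ has rank at most $m+2$, so it is due. Thus $B=a$ requires $a$ to be the first of the $p$ unseen free numbers. This replaces $\binom km$ by $\frac1p\binom{k-1}m=\frac1k\binom km$ for $m<k$, and removes the term $m=k$. ∎

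### 5.2 The Floor

Define
$$W_m(s)=\prod_{r=1}^m(t_r-s),\qquad \varphi_{m,p}(s)=\frac{s^p}{p}+\frac{p-1}{p\,(m+1)}\sum_{r=2}^{m+2}\big(s^p-d_r^{\,p}\big)_+ ,$$
$$\mu_k=\int_0^{w_k}W_k(s)\,ds,\qquad \zeta_k=\sum_{m=0}^{k-1}\binom{k-1}{m}\int_0^{w_m}W_m(s)\,\varphi_{m,k-m}(s)\,ds .$$
Note that $\varphi_{m,p}(s)\le s^p$.

**Lemma 7.** *With probability at least $\mu_k$, the floor passes and no top number is due. Moreover, for every free $a$,*
$$\Pr[z\text{ passes before time }\tau(a),\ B=a]\le\zeta_k .$$

*Proof.* Condition on $\tau(z)=t=1-s>1/2$, so that $a_*$ is a sample. The set $A$ in 2(b) consists of the seen free numbers. Fix a candidate set $A$ of size $m$, and assume $s<w_m$.

The $r$-th largest element of $A$ must lie on a flipped card and have timestamp at most $t_r$. Since $w_m\le d_m$ for $m\ge1$, we have $t_r\le t$. So this element's timestamp must lie in
$$[0,\ t-\tfrac12]\ \cup\ [\tfrac12,\ t_r],$$
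which has length $t_r-s$. Hence $A$ is seen and meets the requirements of 2(b) with probability $W_m(s)$.

If $m=k$, then $z$ passes. Adding the sample $a_*$ to the early set $A$ keeps it early, so no top number is due. Integrating over $s$ gives the first claim.

For the second claim we need $a\notin A$. Consider the first of the $p$ remaining free numbers.

- It is $a$. The probability that all $p$ arrive after $t$, with $a$ first, is $s^p/p$.
- It is some $b\ne a$, which must not be due. Let $\rho$ be the rank of $b$ in $A\cup\{b\}$. Counting $a_*$ raises this rank by at most one, so $\tau(b)\le t_{\rho+1}$. The probability that all $p$ arrive after $t$, with $b$ first and $\tau(b)\le t_{\rho+1}$, is $(s^p-d_{\rho+1}^{\,p})_+/p$.

There are $\binom{k-1}m(p-1)$ pairs $(A,b)$. Each set $A\cup\{b\}$ arises once for each choice of $b$ in it, so $\rho$ takes the values $1,\dots,m+1$ equally often. The two cases therefore sum to $\binom{k-1}m W_m(s)\,\varphi_{m,p}(s)$. Integrating and summing over $m$ gives $\zeta_k$. ∎

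### 5.3 Sufficient Conditions

By Proposition 3, the algorithm defers with probability
$$\delta_k=\int_{0.47}^{0.5}s^k\,ds=\frac{0.5^{k+1}-0.47^{k+1}}{k+1}.$$
Put $\eta_0=\delta_0+\Lambda_0/2$, and for $k\ge1$ put
$$\eta_k=\max\Big\{\zeta_k+\lambda_k-\frac{\delta_k}{k},\ \ \delta_k+\frac{\Lambda_k}2\Big\}.$$

**Proposition 8.** *For every instance with $k$ free numbers and every $1\le j\le k+1$,*
$$\Pr[\mathrm{ALG}\ge a_j]\ \ge\ 1-T_j-j\,(e_j+\dots+e_k+\eta_k), \tag{3}$$
$$\Pr[\mathrm{ALG}\ge z]\ \ge\ 1-T_{k+1}+\mu_k-\Lambda_k-0.03\cdot\mathbf 1[k=0]. \tag{4}$$

*Proof.* When the algorithm defers, we have $B=a_*$. If $k\ge1$, the accepted number is then uniform among the free numbers.

Let $a$ be free. If $B=a$, the algorithm accepts $a$ unless the floor or a small number passes earlier. It also accepts $a$ after deferring, which is a disjoint event. By Lemmas 6 and 7,
$$\Pr[\mathrm{ALG}=a]\ge\Pr[B=a]-\zeta_k-\lambda_k+\delta_k/k .$$

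If $B=a_*$, then $z$ is a sample and cannot pass. Hence
$$\Pr[\mathrm{ALG}=a_*]\ge\Pr[B=a_*]-\delta_k-\Lambda_k/2 .$$

So every top number loses at most $\eta_k$ relative to the baseline. Summing over $a_1,\dots,a_j$ and applying Lemma 5 gives (3).

By Lemmas 4 and 7, some number of size at least $z$ passes with probability at least $1-T_{k+1}+\mu_k$. In that case $\mathrm{ALG}\ge z$, unless $E$ occurs or the algorithm defers with $k=0$. This gives (4). ∎

### 5.4 Verifying the Conditions

All the quantities above are rational. The following table bounds them, and Appendix A lists the summands. The entries for $\delta_k$ are accurate to within $10^{-6}$. For $k\ge4$, the bounds on $\zeta_k$ use $s^p$ in place of $\varphi_{m,p}(s)$.

| $k$ | $e_k\le$ | $\zeta_k\le$ | $\lambda_k\le$ | $\Lambda_k\le$ | $\delta_k$ | $\eta_k\le$ |
|---|---|---|---|---|---|---|
| 0 | – | – | – | 0.05236 | 0.030000 | 0.05618 |
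| 1 | 0.12500 | 0.03125 | 0.00491 | 0.01657 | 0.014550 | 0.02284 |
| 2 | 0.02806 | 0.01490 | 0.00093 | 0.00558 | 0.007059 | 0.01231 |
| 3 | 0.00811 | 0.00638 | 0.00020 | 0.00198 | 0.003426 | 0.00544 |
| 4 | 0.00255 | 0.00286 | 0.00005 | 0.00067 | 0.001663 | 0.00250 |
| 5 | 0.00090 | 0.00072 | 0.00002 | 0.00007 | 0.000808 | 0.00085 |
| 6 | 0.00037 | 0.00015 | 0.00001 | 0.00001 | 0.000392 | 0.00040 |

In addition, $e_7\le0.00009$.

**Lemma 9.** *We have $\sum_{N\ge7}e_N\le0.00018$, and $\eta_k\le0.0004$ for all $k\ge6$.*

*Proof.* Only summands with $m\le5$ contribute to $e_N$. For $N\ge7$, passing to $N+1$ multiplies such a summand by at most
$$\frac N{N-m}\,d_{m+1}\le(m+1)\,d_{m+1}\le\tfrac12 .$$
Thus $\sum_{N\ge7}e_N\le2e_7$.

Only summands with $m\le4$ contribute to $\Lambda_k$, or to the bound on $\zeta_k$ that uses $s^p$. For $k\ge6$, passing to $k+1$ multiplies them by at most $(m+1)d_{m+2}<1$ and $(m+1)w_m<1$, respectively. Also $\lambda_k\le\Lambda_k$, and $\delta_k$ is decreasing. Hence, for $k\ge6$,
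$$\eta_k\le\max\{0.00015+0.00001,\ \delta_6+0.000005\}<0.0004 .\qquad∎$$

*Proof of Theorem 1.* Let
$$M_j=\sup_{k\ge j-1}\,(e_j+\dots+e_k+\eta_k).$$
Then $M_j=\max\{\eta_{j-1},\,e_j+M_{j+1}\}$, and Lemma 9 gives $M_7\le0.00058$. By (3), we have $\Pr[\mathrm{ALG}\ge a_j]\ge1-T_j-jM_j$ whenever $a_j$ exists. Working backward from $j=6$ gives:

| $j$ | $M_j\le$ | $1-T_j-jM_j\ge$ | Target |
|---|---|---|---|
| 6 | 0.00095 | 0.66736 | $2/3$ |
| 5 | 0.00250 | 0.65045 | $31/48$ |
| 4 | 0.00544 | 0.62715 | $5/8$ |
| 3 | 0.01355 | 0.58585 | $7/12$ |
| 2 | 0.04161 | 0.50178 | $1/2$ |
| 1 | 0.16661 | 0.33339 | $1/3$ |

This proves (1) for $j\le5$. If $k\ge5$, the first row gives $\Pr[\mathrm{ALG}\ge a_6]>2/3$, which proves both (2) and the remaining cases of (1).

It remains to prove (2) for $k\le4$. For this we evaluate (4):

| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\mu_k\ge$ | 0.25 | 0.09855 | 0.04598 | 0.02244 | 0.00665 |
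| Right side of (4) $\ge$ | 0.66764 | 0.66698 | 0.66690 | 0.66937 | 0.66893 |

Every entry in the last row exceeds $2/3$. So (1) and (2) hold for all instances. Integrating $\Pr[\mathrm{ALG}\ge v]\ge\frac23\Pr[\mathrm{OPT}\ge v]$ over $v$ gives the competitive ratio. ∎

## 6 Hardness: Proof of Theorem 2

### 6.1 The Distribution

Let $N=2n$, and let $Z$ have cdf $x^{1/N}$ on $[0,1]$. In the terminology of [2, 13], $Z$ is one of $N$ shards of a uniform variable. As is standard in prophet lower bounds, we add a rare jackpot. All samples and values are independent copies of
$$X=Z+\frac{3}{4\varepsilon}\,\mathbf 1[Z>1-\varepsilon].$$

Let $R_{i,\ell}$ be the expected $\ell$-th largest of $i$ copies of $X$, in the limit $\varepsilon\to0$. Put $t=i/N$.

**Lemma 10.** *For $1\le i\le N$,*
$$\frac{R_{i,1}}t=\frac34+\frac1{1+t},\qquad\text{and}\qquad\frac{R_{i,\ell}}t\le2^{-\ell}\quad\text{for }2\le\ell\le i .$$

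*Proof.* The variable $Z$ is the $N$-th power of a uniform variable. By the moments of the beta distribution, the $\ell$-th largest of $i$ copies of $Z$ has mean
$$\prod_{q=0}^{\ell-1}\frac{i-q}{N+i-q}\le\Big(\frac t{1+t}\Big)^{\ell},$$
with equality for $\ell=1$.

The largest copy exceeds $1-\varepsilon$ with probability $\varepsilon t+O(\varepsilon^2)$. The second largest does so with probability $O(\varepsilon^2)$. So the jackpot adds $3t/4$ for $\ell=1$ and nothing for $\ell\ge2$.

The second claim now follows from $t/(1+t)^2\le1/4$ and $t/(1+t)\le1/2$. ∎

In particular, $\mathbf E[\mathrm{OPT}]$ tends to $R_{n,1}=17/24$ as $\varepsilon\to0$.

### 6.2 Backward Induction

List the $n$ samples, followed by the values in arrival order. The labels are independent of this list.

The rank of the $i$-th number among the first $i$ is uniform and independent of the earlier comparisons. The order statistics of the first $i$ numbers are independent of their relative order. So, given all comparisons so far, an $i$-th number of rank $\ell$ has limiting expectation $R_{i,\ell}$.

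Consequently, as $\varepsilon\to0$, the optimal comparison-based reward tends to $V_n$, where
$$V_N=0,\qquad V_{i-1}=V_i+\frac1i\sum_{\ell=1}^i(R_{i,\ell}-V_i)_+\quad(n<i\le N).$$

No algorithm beats the maximum of the remaining numbers. Hence $V_i\le R_{N-i,1}\le R_{i,1}$ for $n<i<N$, and the term $\ell=1$ needs no positive part. Substituting $U_i=NV_i/i$ and using Lemma 10,
$$U_{i-1}-U_i=\frac1{i-1}\Big(\frac34+\frac1{1+t}+\gamma_i\Big),\qquad 0\le\gamma_i\le g(U_i), \tag{5}$$
where
$$\gamma_i=\sum_{\ell=2}^i\Big(\frac{R_{i,\ell}}t-U_i\Big)_+,\qquad g(u)=\sum_{\ell\ge2}(2^{-\ell}-u)_+ .$$

Let $\psi=g/(\frac54+g)$. Since $\frac34+\frac1{1+t}\ge\frac54$, equation (5) implies
$$\frac{\gamma_i}{i-1}\le(U_{i-1}-U_i)\,\psi(U_i).$$
The function $\psi$ is bounded and non-increasing, and it vanishes beyond $1/4$. The increments in (5) are $O(1/n)$. Summing (5) over $i$ therefore gives
$$U_n\le\int_{1/2}^1\Big(\frac34+\frac1{1+t}\Big)\frac{dt}t+\int_0^{1/4}\psi(u)\,du+O(1/n).$$

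The first integral equals $\frac34\ln2+\ln\frac32<0.92533$.

For the second, note that $g(2^{-\ell})=\frac12-\ell\,2^{-\ell}$ for $\ell\ge2$, and that $g$ is linear between these points. So $\psi$ is concave on each piece, and the midpoint rule gives an upper bound. We apply it to the five pieces of $[2^{-7},2^{-2}]$ and use $\psi\le2/7$ on $[0,2^{-7}]$:
$$\int_0^{1/4}\psi(u)\,du\le\frac1{168}+\frac3{368}+\frac{19}{3168}+\frac3{832}+\frac{109}{54912}+\frac1{448}<0.028 .$$

Since $V_n=U_n/2$, the limiting competitive ratio is at most
$$\frac{12}{17}\,(0.92533+0.028)+O(1/n)<0.67295+O(1/n).$$
For every sufficiently large $n$, a sufficiently small $\varepsilon$ thus brings the ratio below $0.673$. This proves Theorem 2. ∎

## A Numerical Details for Section 5.4

The table lists the nonzero summands of $e_k$, $\zeta_k$, and $\Lambda_k$ in the order $m=0,1,\dots$. Each entry includes its binomial coefficient, is in units of $10^{-6}$, and is rounded up. For $k\ge4$, the $\zeta_k$ column uses $s^p$ in place of $\varphi_{m,p}(s)$.

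| $k$ | $e_k$ | $\zeta_k$ | $\Lambda_k$ |
|---|---|---|---|
| 0 | – | – | 52355 |
| 1 | 125000 | 31250 | 4904, 11662 |
| 2 | 20834, 7225 | 3234, 11664 | 568, 1273, 3733 |
| 3 | 5209, 819, 2075 | 576, 2856, 2947 | 74, 129, 377, 1396 |
| 4 | 1563, 105, 208, 673 | 196, 1132, 788, 744 | 11, 13, 31, 136, 476 |
| 5 | 521, 15, 21, 54, 281 | 41, 316, 161, 136, 66 | 2, 2, 3, 10, 48 |
| 6 | 187, 3, 3, 5, 19, 152 | 9, 87, 30, 18, 5 | 1, 1, 1, 1, 4 |
| 7 | 70, 1, 1, 1, 2, 10 | | |

To obtain $\lambda_k$, add the summands of $\Lambda_k$ with $m<k$ and divide by $k$.

The integrals defining $\zeta_k$ and $\mu_k$ use $W_0=1$ and
$$\begin{aligned}
W_1&=0.5-s,\\
W_2&=0.415-1.33s+s^2,\\
W_3&=0.3735-1.612s+2.23s^2-s^3,\\
W_4&=0.35109-1.88878s+3.7082s^2-3.17s^3+s^4 .
\end{aligned}$$

The tightest inequality is (3) with $j=1$ and $k=3$. There,
$$\begin{aligned}
\zeta_3={}&\int_0^{0.25}\Big(\frac{s^3}3+\frac23\,(s^3-0.17^3)_+\Big)\,ds\\
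&+2\int_0^{0.27}(0.5-s)\Big(\frac{s^2}2+\frac{(s^2-0.17^2)_++(s^2-0.1^2)_+}4\Big)\,ds\\
&+\int_0^{0.14}s\,W_2(s)\,ds\\
\le{}&0.000576+0.002856+0.002947=0.006379 .
\end{aligned}$$
With $\lambda_3\le0.000194$ and $\delta_3/3\ge0.001141$, this gives $\eta_3\le0.005432$. Hence $e_1+e_2+e_3+\eta_3\le0.166594<1/6$.
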